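\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{propositionand}[theorem]{Proposition and Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ord}{ord}
\newcommand{\eps}{\varepsilon}
\title{Weingarten surfaces foliated by circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify the surfaces in Euclidean $3$-space that are foliated by circular arcs and whose principal curvatures are functionally related, with no assumption on the form of the relation. Apart from channel surfaces composed of tubes and surfaces of revolution, the only examples are the orbits of a circle under a screw motion, oblique circular cones and Riemann's minimal surfaces. As an application we settle the case of an affine relation between the principal curvatures, left open by L\'opez.
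\end{abstract}
\maketitle

\section{Introduction}
\noindent Weingarten surfaces, whose principal curvatures satisfy some relation, form a class too large to be described explicitly, since each relation leads to a different partial differential equation. It is therefore natural to ask which of them are swept out by the simplest curves. For straight lines Beltrami \cite{beltrami} and Dini \cite{dini} gave the answer in 1865: a ruled Weingarten surface is developable or helicoidal. For circles the subject goes back to Riemann \cite{riemann} and Enneper \cite{enneper}, but, to our knowledge, the question has been answered only for particular relations or particular families of circles.

In this paper we answer it in general. Our main result, Theorem \ref{main}, states that the list (W1)--(W4) below is complete.

As the relation is unknown, it cannot be substituted into the formulas for the curvatures. Instead, we continue the curvatures to the complex points of each circle. The relation then becomes a fixed rational curve covered by every circle, and the level lines of the curvatures define a meromorphic vector field. The classification rests on a count of the zeros and poles of this field and of functions derived from it.

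\subsection{Examples and known classifications}
A \emph{cyclic surface} is a connected, smoothly immersed surface in $\mathbb R^3$ together with a smooth foliation by arcs of circles; straight lines are not counted as circles. It is a \emph{Weingarten surface} if its mean and Gauss curvatures satisfy $dH\wedge dK=0$. The following cyclic surfaces are Weingarten:
\begin{itemize}
\item[(W1)] channel surfaces in which pieces of tubes and of surfaces of revolution (including planes and spheres) form an open dense subset;
\item[(W2)] \emph{helicoidal} cyclic surfaces, that is, orbits of a circle under a one-parameter group of screw motions, rotations or translations;
\item[(W3)] oblique circular cones, for which $K=0$;
\item[(W4)] Riemann's examples, that is, minimal surfaces foliated by non-coaxial circles in parallel planes.
\end{itemize}

Enneper \cite{enneper} proved that the circles of a cyclic minimal surface lie in parallel planes. Cyclic surfaces of constant mean curvature were determined by Nitsche \cite{nitsche}, and those of constant Gauss curvature by L\'opez \cite{lopezK}. In \cite{lopezSW}, L\'opez treated all affine relations between $H$ and $K$; for tubes, which also satisfy such a relation, see \cite{hmt}. In \cite{lopezLW} he studied the relation $\kappa_1=c_1\kappa_2+c_2$ between the principal curvatures. He classified the solutions when $c_2=0$ or when the planes of the circles are parallel, and expected the planes to be parallel for $c_2\neq0$ as well.

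Arbitrary relations have been considered for channel surfaces \cite{ty} and for surfaces formed by the osculating circles of a curve \cite{lcui}. In both cases the circles are curvature lines.

\subsection{Preliminaries}
As in \cite{nitsche,lopezSW}, we parametrize a cyclic surface locally by
\[
X(u,v)=c(u)+r(u)\,e,\qquad e=\cos v\;e_1(u)+\sin v\;e_2(u),
\]
and work with trigonometric polynomials in $v$. We choose the orthonormal frame $(e_1,e_2,e_3)$ so that $e_1'\cdot e_2=0$. Then $X_v=re_v$ and $X_u=ae+a_ve_v+be_3$, where $a=r'+c'\cdot e$ and $b=c'\cdot e_3-r\,e_3'\cdot e$. With $z=\exp(iv)$ we write
\[
a=a_0+a_1z+\bar a_1z^{-1},\qquad b=b_0+b_1z+\bar b_1z^{-1}.
\]
Note that $a_0=r'$, and that the planes of the circles are parallel if and only if $b_1\equiv0$. A change of the parameter $u$ multiplies $(a,b)$ by a function of $u$. We set
\[
a=w\cos\theta,\quad b=w\sin\theta,\quad W=w^2,\quad \omega=ab_v-ba_v=W\theta_v,\quad \eps=r'/r .
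\]
The trigonometric polynomial $\omega$ has degree at most $1$, and its coefficient of $z$ is $\omega_1=i(a_0b_1-b_0a_1)$.

The field $D=\partial_u-(a_v/r)\partial_v$ is orthogonal to the circles, with $DX=ae+be_3$. For the normal $-\sin\theta\,e+\cos\theta\,e_3$ and the orthonormal basis $(e_v,DX/w)$, the second fundamental form has the entries
\[
h_{11}=\nu:=\frac{\sin\theta}{r},\qquad h_{12}=\tau:=\frac{\theta_v}{r},\qquad h_{22}=\frac1w\Big(D\theta+\frac{b-b_0}{r}\Big).
\]
Hence, with $U:=H-\nu$ and $\Delta:=H^2-K$,
\begin{equation}\label{basic}
2wU=D\theta-\frac{b_0}{r},\qquad K=2H\nu-\nu^2-\tau^2,\qquad \Delta=U^2+\tau^2,
\end{equation}
and therefore
\begin{equation}\label{diff}
dK-2\nu\,dH=2(U\,d\nu-\tau\,d\tau).
\end{equation}
Moreover, $2Uw^3=ab_u-ba_u-(a_v\omega+b_0W)/r$ is a trigonometric polynomial of degree at most $2$. It follows that $Hw^3$ and $KW^2$ are trigonometric polynomials too.

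A circle is a curvature line exactly when $\omega$ vanishes along it, that is, when $a$ and $b$ are linearly dependent functions of $v$. We call a cyclic surface \emph{skew} if none of its circles is a curvature line.

Until Section \ref{sec:class} we freely pass to subintervals of the range of $u$. Thus each of finitely many smooth functions of $u$ may be assumed to vanish either identically or nowhere. By Euclid's algorithm, the zeros and poles of finitely many rational functions of $z$, with coefficients smooth in $u$, may then be assumed to have constant multiplicities and to depend smoothly on $u$.

\subsection{Channel surfaces and helicoidal surfaces}
The case of circular curvature lines is known (cf.~\cite{hmt,ty}); we include the short proof.

\begin{proposition}\label{channel}
A cyclic Weingarten surface whose circles are curvature lines is of kind \emph{(W1)}.
\end{proposition}
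\begin{proof}
Here $\tau=0$, and $\theta$, $\nu$ and $wU$ depend on $u$ only. By \eqref{diff} the Weingarten condition reads $U\nu'U_v=0$. If $U\equiv0$, the surface is planar or spherical. If $U\ne0$ and $\nu$ is constant, then $\nu\neq0$ by \eqref{basic}, and the surface is a tube of radius $1/|\nu|$. Otherwise $w_v=0$, so that $a_1=b_1=0$ and the circles are coaxial.
\end{proof}

Helicoidal surfaces can be recognized from first order data:

\begin{lemma}\label{shape}
A skew Weingarten surface is helicoidal if $r$ is constant and $(a,b)$ depends, up to a factor $\rho(u)$, only on $v-v_0(u)$ for some function $v_0$.
\end{lemma}
\begin{proof}
Reparametrize so that $\rho=1$, and use the coordinates $u$ and $\tilde v=v-v_0$. Then $\nu$, $\tau$ and $U+v_0'\theta_v/(2w)$ depend on $\tilde v$ only. By \eqref{diff} the Weingarten condition reads $U_u\,(U\nu_v-\tau\tau_v)=0$. If $v_0''\ne0$ on an interval, then $U_u\neq0$ almost everywhere there. So $U=\tau\tau_v/\nu_v$ does not depend on $u$, a contradiction.

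Hence $v_0'$ is constant. After rotating $(e_1,e_2)$ through the angle $v_0$, the derivatives of $c$ and of the frame have constant components in that frame. Thus the circles form an orbit of a one-parameter group of motions.
\end{proof}

\section{The complex curvature diagram}
\noindent In Sections 2--4 the surface is assumed to be skew and Weingarten. We let $z$ range over the Riemann sphere, with $\partial_v=iz\partial_z$, so that $H^2$ and $K$ become rational functions of $z$. The identities above, as well as $dH\wedge dK=0$, persist. \emph{Conjugation} is the operation $F(z)\mapsto\overline{F(1/\bar z)}$, and $F$ is \emph{real} if it is fixed by conjugation.

\subsection{Isotropic points and circular points}
The rational function
\[
G=\exp(2i\theta)=\frac{a+ib}{a-ib}
\]
is not constant, and its poles are the mirror images of its zeros in the unit circle. We call its zeros and poles the \emph{isotropic points}. The points $z=0,\infty$ are the \emph{circular points}, and all other points are called \emph{finite}.

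Regarded as binary quadratic forms, $a$ and $b$ are linearly independent. So they have at most one common zero, which by symmetry lies on the unit circle. This leaves three types:
\begin{itemize}
\item[(I)] $G$ has two simple zeros, and $W$ has simple zeros at the four isotropic points.
\item[(II)] $G$ has degree $1$, and $W$ has simple zeros at the two isotropic points and a double zero $z_0$ on the unit circle.
\item[(III)] $G$ has a double zero, $w$ is a trigonometric polynomial of degree at most $1$, and $\exp(i\theta)$ is a global coordinate on the Riemann sphere.
\end{itemize}
For the types (I) and (II) the function $w$ is two-valued, and $H$ changes sign with it. Unless $H\equiv0$, the function $H^2$ then has odd order at the isotropic points and even order everywhere else.

We write $F_1\sim F_2$ if $F_1/F_2\to1$ as $z\to\infty$. Statements at $z=0$ follow from those at $\infty$ by conjugation.

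\begin{lemma}\label{circ}
\emph{(a)} If $a_1^2+b_1^2\neq0$, the circular points are not isotropic. On either branch of $w$, as $z\to\infty$,
\[
\theta\to\theta_\infty,\qquad H,\ \nu\to\kappa:=\frac{\sin\theta_\infty}{r},\qquad \Delta=O(z^{-2}),
\]
and $\kappa=0$ if and only if $b_1=0$.

\emph{(b)} If $b_1=\pm ia_1$, then $G\sim c(u)z^{\mp k}$ with $k\in\{1,2\}$, the function $\nu^2$ has a pole of order $k$ at $\infty$, and
\[
\tau\to\mp\frac{k}{2r},\qquad U\sim\frac k4\,\nu,\qquad H\sim\Big(1+\frac k4\Big)\nu,\qquad K\sim\Big(1+\frac k2\Big)\nu^2 .
\]
\end{lemma}
\begin{proof}
In case (a), $w$ grows like $z$. Since $Uw^3$ and $\tau W$ have degrees at most $2$ and $1$, both $U$ and $\tau$ are $O(1/z)$. In case (b), $\theta_v\to\mp k/2$, $\theta_u$ is bounded and $a_v\sim\pm b$. Hence $D\theta\sim kb/(2r)$, and \eqref{basic} gives the claim.
\end{proof}

We set $\Phi=(H^2,K)$ for the types (I) and (II), and $\Phi=(H,K)$ for type (III). This is a rational map, whose poles lie among the isotropic points and $z_0$.

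\begin{lemma}\label{iso}
Every isotropic point is a pole of $\Phi$. At a finite isotropic point of a surface of type \emph{(I)} or \emph{(II)} we have $\ord H^2\ge-3$ and $\ord K\ge-2$; if $\ord H^2\geq-1$, then $\ord K=-2$.
\end{lemma}
\begin{proof}
Isotropic circular points are covered by Lemma \ref{circ}(b). At a finite simple zero of $W$ the function $\nu^2$ has a simple pole and $\tau^2$ a double pole, so the claims follow from \eqref{basic}. For type (III) with finite isotropic points, $H$ and $K$ are real trigonometric polynomials in $\theta$. They are not both constant, because $\Delta$ vanishes at $z=\infty$ while $\Delta\ge\tau^2\not\equiv0$ on the unit circle. So $\Phi$ has a pole at both isotropic points.
\end{proof}

\subsection{The level lines of the curvatures}
Since $\Phi$ has poles, it maps each complex circle onto an irreducible rational curve.

\begin{propositionand}\label{diagram}
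This curve does not depend on $u$; we call it the \emph{curvature diagram} $\Gamma$. If $\gamma$ is a fixed birational parametrization of $\Gamma$, then $\Phi=\gamma\circ\varphi$ for a rational function $\varphi$ of $z$ with coefficients smooth in $u$. The vector field
\[
\xi=\partial_u+\lambda\,\partial_v,\qquad \lambda=-\varphi_u/\varphi_v,
\]
is real and satisfies
\begin{equation}\label{star}
\xi H=\xi K=0,\qquad U\,\xi\nu=\tau\,\xi\tau .
\end{equation}
\end{propositionand}
\begin{proof}
As $dH\wedge dK=0$ and $\Phi_v\not\equiv0$, there is a unique rational function $\lambda$ with $\Phi_u+\lambda\Phi_v=0$, and it is real. Near a finite point where $\lambda$ is regular, $\xi$ integrates to local biholomorphisms between neighbouring circles that preserve $\Phi$. The corresponding image curves have infinitely many common points, hence coincide. Now put $\varphi=\gamma^{-1}\circ\Phi$. The last equation follows from \eqref{diff}.
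\end{proof}

Let $d$ be the degree of $\varphi$. We are free to compose $\varphi$ with a constant M\"obius transformation. If $d=2$, we denote the deck involution of $\varphi$ by $\sigma$; it commutes with $z\mapsto1/\bar z$ because $\Phi$ is real.

A point $z_*(u)$ is called \emph{stationary} if $\varphi(u,z_*(u))$ is constant. By continuity, this holds whenever the value lies in a fixed finite set. So the poles of $\Phi$ are stationary. The circular points are stationary as well, since they are either poles or are mapped to the finite set $\Gamma\cap\{K=H^2\}$. In particular,
\begin{equation}\label{kappa}
\kappa\ \text{ is constant in case (a) of Lemma \ref{circ}.}
\end{equation}

Our main tool is the rational function
\[
\Theta:=\xi\theta=\frac{\xi G}{2iG}.
\]
Zeros and poles will always be counted with multiplicity.

\begin{lemma}\label{local}
Let $\varphi$ have local degree $j$ at $z_*(u)$. If $z_*$ is stationary, then $\xi$ is regular there and tangent to the curve $u\mapsto z_*(u)$. Otherwise $\xi$ has a pole of order $j-1$. Consequently $\xi$ has
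\[
2d-2-\sum_{\text{stationary points}}(j-1)
\]
poles. The function $\Theta$ has no poles other than these, and the order of its pole is lower by at least one at a finite zero of $\theta_v$.
\end{lemma}
\begin{proof}
In a local coordinate $s$ centred at $z_*(u)$ write $\varphi$, or $1/\varphi$, as $h_0(u)+s^jh(u,s)$ with $h\neq0$. Then
\[
\xi s=-\frac{h_0'+s^jh_u}{s^{j-1}(jh+sh_s)} .
\]
This proves the first two assertions, and the count is the Riemann--Hurwitz formula. The zeros and poles of $G$ are stationary, so $\xi G/G$ is regular there. Everywhere else $\theta$ itself is regular.
\end{proof}

\begin{lemma}\label{helix}
If $r'=0$ and $\Theta=0$, the surface is helicoidal.
\end{lemma}
\begin{proof}
We have $\xi\nu=0$, so $\xi\tau=0$ by \eqref{star}. Thus $0=\xi\theta_v=\Theta_v-\lambda_v\theta_v$, and $\lambda=v_0'(u)$ for a real function $v_0$. Hence $\theta$ depends only on $v-v_0$. The non-constant function $\cot\theta=a/b$ has a zero, which is a zero of $a$. As $a_0=0$, this zero determines $a$ up to a factor, and then also $b=a\tan\theta$. So Lemma \ref{shape} applies.
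\end{proof}

\section{Circles in parallel planes}
\noindent Suppose that $b_1\equiv0$. We normalize $u$ so that $b=1$ and write $a=a_0+m\cos(v-v_0)$ with $m>0$. The surface is of type (I), and its four isotropic points $a=\pm i$ are finite. From \eqref{basic} we obtain $2H=P/w^3$ and $K=Q/W^2$, where
\begin{equation}\label{PQ}
\begin{aligned}
rQ&=-a_u=-a_0'-\frac{m'}{m}(a-a_0)+v_0'a_v,\\
P-rQ&=\frac{1+m^2-a_0^2+2a_0a}{r}.
\end{aligned}
\end{equation}
If $Q\equiv0$, the centre and the radius are affine in $u$, and the surface is an oblique cone or cylinder. The equation $P\equiv0$ integrates to
\begin{equation}\label{riemann}
v_0'=0,\qquad m=C_1r^2,\qquad r'^2=C_1^2r^4+C_2r^2-1,
\end{equation}
with constants $C_1>0$ and $C_2$; these are Riemann's examples.

\begin{proposition}\label{parallel}
A skew Weingarten surface with circles in parallel planes is, on a subinterval, of kind \emph{(W2)}, \emph{(W3)} or \emph{(W4)}.
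\end{proposition}
\begin{proof}
We may assume $P,Q\not\equiv0$. We first show that the surface is helicoidal or $\xi a=0$.

\smallskip\noindent(1) \emph{One of $P$, $Q$ is independent of $v$.} By \eqref{PQ} both are affine functions of $a$. They are not both independent of $v$, for then $a_0=0$ and $Q=0$. Since $\xi$ annihilates $P^2/W^3$ and $Q/W^2$, the function $\chi=\xi W/W$ depends on $u$ only, and $\xi a=\chi(1+a^2)/(2a)$. The other one of $P$, $Q$, say $F_0+F_1a$ with $F_1\ne0$, is mapped by $\xi$ to a constant multiple of $\chi(F_0+F_1a)$. Hence $\xi a$ is a polynomial in $a$, which forces $\chi=0$.

\smallskip\noindent(2) \emph{Both $P$ and $Q$ depend on $v$.} Then $H^2$ and $K$ vanish at the circular points to the orders $4$ and $3$. So $\varphi$ is unramified there, and $K$ vanishes to order at least $3$ at each point in the fibre of $\infty$. At finite points $\ord K\le2$. Hence this fibre lies in $\{0,\infty\}$, and $d\le2$.

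If $d=2$, then $\sigma$ interchanges $0$ and $\infty$, so it is a reflection $v\mapsto 2v_1-v$ with $v_1$ real. It permutes the zeros of $W$, whence $W\circ\sigma=W$ and $a\circ\sigma=\pm a$. The minus sign gives $a_0=0$, and then $Q\circ\sigma=Q$ gives $m'=0$. In this case the surface is helicoidal by Lemma \ref{shape}. For the plus sign, both ramification points of $\varphi$ are zeros of $\theta_v$. Then, just as for $d=1$, the function $\Theta$ has no poles. It vanishes at the stationary point $\infty$, where $\tan\theta=0$. So $\Theta=0$ and $\xi a=0$.

\smallskip
Now let $\xi a=0$. If $r'=0$, Lemma \ref{helix} applies, so suppose that $r'\neq0$. We have $\xi P=\xi Q=0$. Applying $\xi$ to the second equation in \eqref{PQ} shows that $Q$ is affine in $a$. Therefore $Q=Q_0+Q_1a$ and $P=P_0+P_1a$ with constant coefficients, and \eqref{PQ} gives
\[
2r'=r(P_1-rQ_1),\qquad m^2=r'^2-1+r(P_0-rQ_0),\qquad m'=-rQ_1m .
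\]
By the first two equations, $m^2=M(r)$ for a real polynomial $M$ with $M(0)=-1$. By the third, $(P_1-rQ_1)\,dM/dr=-4Q_1M$. So $M$ is a constant multiple of $(P_1-rQ_1)^4$ and does not change sign. This contradicts $m^2>0$.
\end{proof}

\section{Circles in non-parallel planes}
\noindent The aim of this section is to prove the following:

\begin{proposition}\label{nonparallel}
A skew Weingarten surface with $b_1\ne0$ is helicoidal on a subinterval.
\end{proposition}

First note that $a_1\neq0$. Otherwise $\kappa^2=1/r^2$ would be constant by \eqref{kappa}, so that $a\equiv0$ and the surface would not be skew. We put $Y=b_1/a_1$, the value of $\tan\theta$ at $\infty$.

Suppose that $\omega_1\equiv0$. Then $a_0=b_0=0$, as $a$ and $b$ are linearly independent. So $r$ is constant, and $Y$ is constant too: either $Y=\pm i$, or this follows from \eqref{kappa}. The surface is then helicoidal by Lemma \ref{shape}. For the rest of this section we may therefore assume that $\omega_1\ne0$, that is,
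\[
a_0Y-b_0\neq0 .
\]

\subsection{The expansion at the circular points}
We consider the real rational function
\[
\psi:=rw\,\xi\nu=a\Theta-\eps b .
\]

\begin{lemma}\label{expansion}
The function $\psi$ is finite at the circular points, with
\begin{equation}\label{psi}
\psi(\infty)=2\eps\,(a_0Y-b_0).
\end{equation}
If $Y^2=-1$, then $H^2$ and $K$ have simple poles at $\infty$. If $Y^2\ne-1$, then $\theta$ is a local coordinate at $\infty$ and, with $\delta=(a_0Y-b_0)\cos\theta_\infty$,
\begin{equation}\label{slope}
\theta-\theta_\infty\sim-\frac\delta w,\qquad H_\theta(\infty)=-\frac{\kappa Y}{2}\ne0,\qquad \Delta\sim(H-\kappa)^2 .
\end{equation}
In both cases $\varphi$ is unramified at the circular points, and neither $H$ nor $K$ is constant along a circle.
\end{lemma}
\begin{proof}
Let $Y^2\neq-1$ and abbreviate $C=\cos\theta_\infty\neq0$. We have $\theta_v=\omega/W\sim i\delta/w$, hence $\theta-\theta_\infty\sim i\theta_v\sim-\delta/w$ and $a_v\theta_v\to-\delta C$. Differentiating $\sin\theta_\infty=\kappa r$ gives $\theta_\infty'=\eps Y$. Therefore $2wU\to\delta(1+C^2)/(rC)$, and at $\infty$
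\[
U_\theta=-\frac{1+C^2}{2rC},\qquad \nu_\theta=\frac Cr,\qquad \tau_\theta=-\frac ir .
\]
Thus $H_\theta=-(1-C^2)/(2rC)=-\kappa Y/2$ and $U_\theta^2+\tau_\theta^2=H_\theta^2$, which proves \eqref{slope}. It also follows that $K_\theta=2\kappa H_\theta\neq0$ at $\infty$.

In the coordinates $(u,\theta)$ we have $\xi=\partial_u+\Theta\partial_\theta$. Differentiating $\xi H=0$ by $\theta$ gives $\xi(H_\theta)+\Theta_\theta H_\theta=0$. Since $\infty$ is stationary, we obtain there
\[
\Theta=\eps Y,\qquad \Theta_\theta=-Y'/Y=-\eps/C^2 .
\]
So $\psi/w=\Theta\cos\theta-\eps\sin\theta$ vanishes at $\infty$ with $\theta$-derivative $-2\eps/C$. Hence $\psi(\infty)=2\eps\delta/C$, which is \eqref{psi}.

If $Y^2=-1$, then $W/b\to-2(a_0Y-b_0)\neq0$, so that $k=1$ in Lemma \ref{circ}(b). Since $\infty$ is stationary, $\tau\,\xi\tau\to-\eps/(4r^2)$. Also $rw/U\sim4r^2W/b$. By \eqref{star}, $\psi=rw\,\tau\,\xi\tau/U$, and \eqref{psi} follows again.
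\end{proof}

Let $n$ be the number of poles of $\Theta$. By Lemma \ref{expansion}, $\psi$ has at most $n$ poles.

\begin{corollary}\label{criteria}
Each of the following conditions implies that $r'=0$ and $\Theta=0$, so that the surface is helicoidal:
\[
\text{\emph{(i)} }\ \psi\equiv0;\qquad\text{\emph{(ii)} }\ n=0;\qquad\text{\emph{(iii)} }\ r'=0\text{ and }n\le3 .
\]
\end{corollary}
\begin{proof}
If $\psi\equiv0$, then $\eps=0$ by \eqref{psi}, and so $\Theta=0$. If $n=0$, then $\Theta$ is independent of $z$. As $\psi$ is finite at $0$ and $\infty$, we get $\Theta=\eps Y$ and $\psi=\eps(a_0Y-b_0)$, and \eqref{psi} forces $\eps=0$. If $r'=0$, then $\psi=a\Theta$ vanishes at both circular points. So $\Theta$ has double zeros there, and it vanishes identically if $n\leq3$.
\end{proof}

\subsection{The degree of the covering}
In this subsection the surface is of type (I) or (II).

\begin{lemma}\label{unram}
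The function $\varphi$ is unramified at the isotropic points. A finite isotropic point never lies in the same fibre as a circular point.
\end{lemma}
\begin{proof}
The local degree $j$ of $\varphi$ at an isotropic point divides the odd number $\ord H^2$. If $K$ has a pole there, its order is $1$ or $2$, so $j=1$. Otherwise $K$ is also regular at the mirror image of this point. Being non-constant, $K$ then has its poles at the other two isotropic points (type (I)) or at $z_0$ (type (II)). A pole at $z_0$ is simple by \eqref{basic}, because $\theta$ is regular there and $w$ has a simple zero. So $\varphi$ is unramified at these at most two poles, which form a union of fibres. Hence $d\le2$, and again $j=1$.

At a circular point either $\Phi$ is regular or $\ord H^2=\ord K=-1$. By Lemma \ref{iso} neither happens at a finite isotropic point.
\end{proof}

The case of largest degree requires a computation.

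\begin{lemma}\label{onefibre}
Suppose that the isotropic points are the only poles of $\Phi$ and form a single fibre, so that $d=4$ for type \emph{(I)} and $d=2$ for type \emph{(II)}. Then $r'=0$, and $\xi$ has at most $\frac32d-2$ poles.
\end{lemma}
\begin{proof}
Normalize $\varphi$ to have its poles at the isotropic points. Then $H^2$ is a polynomial in $\varphi$ of degree $1$ or $3$, and $K$ is one of degree at most $2$, both with constant coefficients. Over a root of odd multiplicity of the first polynomial, all local degrees of $\varphi$ are even. Such a root thus contributes at least $d/2$ to the sum in Lemma \ref{local}, which proves the bound. If there are three such roots, $\xi$ has no poles, and $r'=0$ by Corollary \ref{criteria}. So we may assume that there is exactly one, at $\varphi=0$.

\smallskip\noindent(1) \emph{The case $Y^2=-1$.} By Lemma \ref{unram} the type is (II), so $G=c(u)z^{\pm1}$ and $\tau^2=1/(4r^2)$. Now $H$ is a trigonometric polynomial in $\theta$ that changes sign under $\theta\mapsto\theta+\pi$, and Lemma \ref{circ}(b) gives $H=\frac54\nu$. Hence $K=\frac{24}{25}H^2-1/(4r^2)$. As $\Gamma$ is fixed, $r$ is constant.

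\smallskip\noindent(2) \emph{A normal form for $Y^2\neq-1$.} The function $\Delta$ is a non-zero polynomial of degree at most $3$ in $\varphi$. By \eqref{slope}, both $\varphi(\infty)$ and $\varphi(0)$ are double roots. So they coincide, and $\kappa^2=K(\infty)=K(0)$ is real.

All zeros of $\varphi W$ have even order. Hence $\varphi=x^2$ with $x=L/w$, where $L$ is a linear combination of $z^{-1},1,z$, and $H$ is an odd polynomial of degree at most $3$ in $x$. Since $H(\infty)=\kappa\neq0$, we can rescale $x$ by a constant so that $x(\infty)=\kappa$. Then
\[
H=x+Ax\,(x^2/\kappa^2-1)
\]
with a constant $A$. At both circular points $x^2=\kappa^2$, so $x=H=\nu$ there. Consequently $L-b/r$ is independent of $z$, that is,
\[
x=\nu+L_0(u)/w .
\]
The field $\mathbb C(\varphi)=\mathbb C(H^2,K)$ is invariant under conjugation, and our normalization determines its generator $\varphi$ up to a factor. So the conjugate of $x$ is a multiple of $x$. Both equal $\nu$ at $\infty$, hence $x$, $L_0$ and $A$ are real.

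Put $N=2+4A$. At $\infty$ we have $2H_\theta=Nx_\theta=N(\cos\theta_\infty/r-L_0/\delta)$. By \eqref{slope}, $N\ne0$ and
\begin{equation}\label{L0}
rL_0=(a_0Y-b_0)\Big(1-\big(1-\tfrac1N\big)\kappa^2r^2\Big).
\end{equation}
Suppose, for a contradiction, that $a_0=r'\neq0$. The last factor in \eqref{L0} is real and, on a subinterval, non-zero. So $Y$ is real.

\smallskip\noindent(3) \emph{The case of real $Y$.} Now $\kappa^2>0$, and we rescale the surface so that $\kappa=1$. Let $\alpha$ be the real angle with $\tan\alpha=Y$ and $\sin\alpha=r$. The function $t=\cot\alpha$ is not constant. The expression $a\sin\alpha-b\cos\alpha$ is non-zero and independent of $v$, and we reparametrize $u$ to make it equal to $1$. Then
\[
a=Z\cos\alpha+\sin\alpha,\qquad b=Z\sin\alpha-\cos\alpha,\qquad W=1+Z^2,
\]
where $Z=m\cos(v-v_0)-q$ with functions $m>0$, $q$, $v_0$ of $u$. The equation $r'=a_0$ becomes
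\begin{equation}\label{tprime}
t'=(1+t^2)(q-1/t).
\end{equation}
Put $\mu=1/(Nt)$ and $\ell=2\mu Z+\mu^2-1$. By \eqref{L0} we have $L_0=\mu+t$, so that
\[
x=\frac{Z+\mu}{w},\qquad x^2-1=\frac{\ell}{W},\qquad U=\frac{\mu+t}{w}+Ax(x^2-1).
\]
Since $K$ has degree at most $4$ in $x$, we can write $\Delta=(x^2-1)^2(A^2x^2+B)$. The last relation in \eqref{slope} gives $B=A+\frac14$. Thus $4A=N-2$ and $4B=N-1$.

From $\theta=\alpha-\operatorname{arccot}Z$ we get $\tau=Z_v/(rW)$ and $D\theta=\alpha'+(Z_u-tZ_v^2)/W$. Hence the last and the first equation in \eqref{basic} become
\begin{align*}
(1+t^2)Z_v^2&=B\ell^2-(\mu+t)^2W-2A(\mu+t)(Z+\mu)\ell,\\
(\alpha'-b_0/r)W+Z_u-tZ_v^2&=2(\mu+t)W+2A(Z+\mu)\ell .
\end{align*}
Here $Z_v^2=m^2-(Z+q)^2$ and $Z_u=(m'/m)(Z+q)-q'-v_0'Z_v$, and the functions $1,Z,Z^2,Z_v$ are linearly independent. The coefficients of $Z$ and $1$ in the first equation, and of $Z$ in the second, give
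\begin{align}
-2(1+t^2)\,q&=4B\mu(\mu^2-1)-2A(\mu+t)(3\mu^2-1),\label{e1}\\
(1+t^2)(m^2-q^2)&=B(\mu^2-1)^2-(\mu+t)^2-2A\mu(\mu+t)(\mu^2-1),\label{e2}\\
m'/m+2tq&=2A(3\mu^2-1).\label{e3}
\end{align}
By \eqref{e1} and \eqref{e2}, $q$ and $m^2$ are rational functions of $t$. By \eqref{tprime}, equation \eqref{e3} is then an identity of rational functions,
\begin{equation}\label{e4}
\frac12\,\frac{d\log m^2}{dt}\,(1+t^2)\Big(q-\frac1t\Big)+2tq=2A(3\mu^2-1),
\end{equation}
which we may expand at $t=0$. There
\[
q=\frac{N-4}{4}\mu^3+O(t^{-1}),\qquad m^2-q^2=\frac{3-N}{4}\mu^4+O(t^{-2}).
\]
If $N\neq4$, then $m^2$ has a pole of order $6$. So the left side of \eqref{e4} has a pole of order $4$, whereas the right side is $O(t^{-2})$. If $N=4$, then \eqref{e1} gives $(1+t^2)q=\frac{11}{32t}-\frac t2$, and $m^2$ has a pole of order $4$. The leading terms of the two sides of \eqref{e4} are then $\frac{21}{16}t^{-2}$ and $\frac{3}{16}t^{-2}$. Both cases are contradictory, so $r'=0$.
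\end{proof}

\subsection{The three types}
For type (I) we need further zeros of $\psi$. In this case the two zeros of $\omega$ are the two critical points of $G$. They are distinct, finite and not isotropic.

\begin{lemma}\label{double}
For type \emph{(I)}, each zero $z_*$ of $\omega$ is a pole of $\xi$ or a zero of $\psi$ of order at least $2$.
\end{lemma}
\begin{proof}
Let $\xi$ be regular at $z_*$. We claim that $z_*$ is stationary. If $\varphi$ is ramified there, this follows from Lemma \ref{local}, so suppose it is not. At $z_*$ we have $\tau=\nu_v=0$. By \eqref{basic} and \eqref{diff}, this gives $\nu^2-2H\nu+K=0$ and $K_v=2\nu H_v$. Hence, along the circle, the quadratic differential
\[
dK^2-4H\,dH\,dK+4K\,dH^2=-(\kappa_1-\kappa_2)^2\,d\kappa_1\,d\kappa_2
\]
vanishes at $z_*$; here $dH^2$ means $(dH)^2$. Being even in $H$, it is the pull-back under $\varphi$ of a fixed rational quadratic differential. It is not identically zero. Indeed, $\Delta\not\equiv0$, and a constant principal curvature $\kappa_1$ would give $K=2\kappa_1H-\kappa_1^2$, which makes $K$ constant because $H$ is odd in $w$ and $K$ is even. So $\varphi(z_*)$ lies in a fixed finite set, and the claim follows.

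Thus $\xi$ is tangent to the curve $z_*(u)$. Along this curve $H$ and $K$ are constant, hence so is the principal curvature $\nu$, and $\nu_v$ vanishes. Therefore $\xi\nu=0$ and $(\xi\nu)_v=\xi(\nu_v)+\lambda_v\nu_v=0$ at $z_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonparallel}]
If $d=1$, then $n=0$ and Corollary \ref{criteria} applies. So let $d\geq2$.

\smallskip\noindent\emph{Type} (I). By Lemma \ref{unram} the four poles of $\Phi$ split into fibres of $d$ points each, so $d\in\{2,4\}$. Let $p\in\{0,1,2\}$ be the number of zeros of $\omega$ that are poles of $\xi$.

If $d=2$, then $n\le2-p$ by Lemma \ref{local}, while $\psi$ has at least $4-2p$ zeros by Lemma \ref{double}. So $n=0$ or $\psi\equiv0$, and Corollary \ref{criteria} applies.

If $d=4$, then $r'=0$ and $n\le4-p$ by Lemma \ref{onefibre}. For $p\geq1$ we use Corollary \ref{criteria}(iii). For $p=0$ the function $\psi$ has two double zeros, and by \eqref{psi} it also vanishes at $0$ and $\infty$. As it has at most four poles, $\psi\equiv0$.

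\smallskip\noindent\emph{Type} (II). If $z_0$ is not a pole of $\Phi$, the two isotropic points form one fibre. By Lemma \ref{onefibre}, $r'=0$ and $n\le1$, and Corollary \ref{criteria}(iii) applies.

Otherwise $\ord H^2=-2$ and $\ord K\ge-1$ at $z_0$. Suppose the fibre of $z_0$ contained an isotropic point. The odd order of $H^2$ at that point would divide $-2$. So it would be $-1$, and $\varphi$ would have local degree $2$ at $z_0$. But then $K$ has a pole at the isotropic point, and hence a multiple pole at $z_0$, which is impossible.

So $z_0$ is a fibre on its own, and $d=2$. Then $K$ has even order at $z_0$ and is regular there, which by \eqref{basic} means $\nu(z_0)=0$. In the global coordinate $\tan\theta$, the involution $\sigma$ thus fixes $0$ and interchanges the isotropic points $\pm i$. So $\sigma$ is $\theta\mapsto-\theta$, and we can normalize $\varphi=h(u)/\sin^2\theta$. It follows that $\Theta=\beta\tan\theta$ with $\beta=h'/(2h)$, and $\psi=(\beta-\eps)b$. Since $\psi$ is finite at $\infty$, we conclude that $\psi\equiv0$.

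\smallskip\noindent\emph{Type} (III). The isotropic points are finite, because $Y^2=-1$ forces $k=1$. The functions $\tau$ and $D\theta$ have at most simple poles at the isotropic points and no other poles. So they are real trigonometric polynomials in $\theta$ of degree at most $1$. Moreover $w\tau$ has no poles, so it is a non-zero function of $u$, and the zeros of $\tau$ are the two circular points. By \eqref{basic},
\[
U=\tau F,\qquad \Delta=\tau^2(1+F^2),
\]
where $F$ is a real trigonometric polynomial in $\theta$ of degree at most $1$. Thus $H$ has degree $1$ or $2$ in $\theta$, and in the latter case $K$ has degree $3$.

If the two isotropic points lie in different fibres, both are totally ramified and stationary, so $n=0$. Otherwise they form one fibre, and their common local degree divides the degrees of $H$ and $K$. Hence $d=2$, $n\le2$, and $\sigma$ is a reflection $\theta\mapsto2\theta_1-\theta$ with $\theta_1$ real.

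Since $F$ is real, the zeros of $1+F^2$ are simple. So the multiple zeros of $\Delta$ are exactly the zeros of $\tau$, and $\sigma$ permutes them. As $\tau$ has no real zeros, $\tau\circ\sigma=\tau$, and therefore $F\circ\sigma=\pm F$. For the minus sign, $\nu\circ\sigma-\nu=2\tau F$ has degree at most $1$. Then $F$ is constant, hence zero. In either case $\nu\circ\sigma=\nu$, so $\sigma$ is $\theta\mapsto\pi-\theta$. Since $w$ and $\theta_v$ are invariant under $\sigma$,
\[
2\pi r'=\oint a\,dv=\oint\frac{w\cos\theta}{\theta_v}\,d\theta=0 .
\]
Corollary \ref{criteria}(iii) completes the proof.
\end{proof}

\section{Cyclic Weingarten surfaces}\label{sec:class}

\subsection{The classification}
It remains to pass from subintervals to the whole surface.

\begin{theorem}\label{main}
A cyclic surface in $\mathbb R^3$ is a Weingarten surface if and only if it is a channel surface of kind \emph{(W1)}, or is part of a helicoidal cyclic surface, of an oblique circular cone or of one of Riemann's minimal surfaces.
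\end{theorem}
\begin{proof}
The listed surfaces are Weingarten: on each piece, one of $\kappa_1$, $\kappa_2$, $H$, $K$ is constant, or the curvatures are invariant under a one-parameter group of motions.

Conversely, consider a local parametrization of a cyclic Weingarten surface, with $u$ in an interval $I$. Let $S\subset I$ be the open set where the circle is not a curvature line. By Propositions \ref{parallel} and \ref{nonparallel}, the intervals on which the surface is of kind (W2), (W3) or (W4) have dense union in $S$. Let $S_1$ be the closure in $S$ of the union of those of the first two kinds, and $S_2$ that of the third kind. Then $S=S_1\cup S_2$.

Normalize $u$ by $\oint W\,dv=r^2$. Near a point of $S$ one of $a_1$, $b_1$ is non-zero. Choose $v_0(u)$ so that this coefficient becomes real with respect to the variable $v-v_0$. Let $s(u)$ consist of $v_0'$ and the Fourier coefficients of $a/r$ and $b/r$ in this variable. These determine the derivatives of $c$ and of the rotated frame, scaled by $r$, in terms of that frame. So $s$ is constant exactly when the circles form an orbit of a one-parameter group of similarities. In particular, $s'=0$ on $S_1$.

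On $S_2$ we have $b_1=0$ and $H=0$. Suppose that $u\in S_1\cap S_2$. At a zero of $a_v$ we then get $\theta_v=0$ and $\theta_u=-v_0'\theta_v=0$. So $2H=\nu=b_0/(rw)\neq0$ by \eqref{basic}, a contradiction. Hence each component of $S$ lies in $S_1$ or in $S_2$.

In the first case its circles form a single orbit of a group of similarities. This orbit is of kind (W2) or (W3), since it contains such a piece. In the second case the surface is minimal with circles in parallel planes, hence of kind (W4).

In neither case can the component have an endpoint in $I$, because $a$ and $b$ would still be linearly independent there. Indeed, in the first case the Gram determinant of $a/r$ and $b/r$ in $L^2(0,2\pi)$ is constant. In the second, \eqref{riemann} shows that $a/b$ stays bounded and its amplitude stays away from zero as long as $r$ has a finite positive limit.

So $S$ is open and closed in $I$. Since the surface is connected, either all its circles are curvature lines and Proposition \ref{channel} applies, or none is. In the latter case the whole surface is part of one surface of kind (W2), (W3) or (W4), as each of these families of circles is determined by any open piece.
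\end{proof}

The passage to a dense subset in (W1) cannot be avoided: a tube that ends in a piece of a circular cylinder can be continued smoothly as a surface of revolution.

\begin{corollary}
A compact cyclic Weingarten surface without boundary is of kind \emph{(W1)} or is swept out by a circle rotating about a fixed axis.
\end{corollary}
\begin{proof}
The kinds (W3) and (W4) have $K\le0$. For (W2) the generating Killing field is tangent to the compact surface, so its orbits are bounded and it generates rotations.
\end{proof}

\subsection{Affine relations between the principal curvatures}
Finally, we confirm the expectation in \cite{lopezLW}. The cases $c_1=-1$ and $c_2=0$ are those of \cite{enneper,nitsche} and \cite{lopezLW}, respectively.

\begin{corollary}
A cyclic surface without umbilics that satisfies $\kappa_1=c_1\kappa_2+c_2$, with constants $c_1\ne0$ and $c_2$, is part of a surface of revolution or of one of Riemann's minimal surfaces. Its circles lie in parallel planes.
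\end{corollary}
\begin{proof}
If the circles are curvature lines, both principal curvatures are constant along them. So $U\neq0$ and $U_v=0$, and the circles are coaxial as in Proposition \ref{channel}. Otherwise the surface is skew, and by Theorem \ref{main} it suffices to show that a piece of it is of kind (W4).

Suppose it is of type (III) with finite isotropic points. Then $b_1\ne0$, and $\omega_1\neq0$ because $\omega$ is a multiple of $w$. By \eqref{slope}, exactly one of the principal curvatures $H\pm\sqrt\Delta$ has vanishing $\theta$-derivative at $\infty$. This contradicts $c_1\neq0$. Hence either $W$ has a finite simple zero, or $G=c(u)z^{\pm k}$.

If $c_1=-1$, then $H$ is constant, and Lemma \ref{circ}(b) excludes isotropic circular points. So $W$ has a finite simple zero and $H$ is odd in $w$. Thus $H=0$, and $b_1=0$ by Lemma \ref{circ}(a). This is kind (W4).

If $c_1\neq-1$, both principal curvatures are non-constant affine functions of $H$, and \eqref{basic} reads
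\[
(\kappa_1-\nu)(\kappa_2-\nu)=-\tau^2 .
\]
At a finite simple zero of $W$ we use $w$ as a local parameter. The right side has a pole of order $4$. Since $\nu$ has a simple pole and $H$ is odd in $w$, the pole of the left side has order $6$ or at most $2$, which is impossible.

So $G=c(u)z^{\pm k}$, and $\tau$ is a non-zero constant along each circle. The same identity shows that $H$ has no pole where $\theta$ is finite. Both factors on the left are therefore real trigonometric polynomials in $\theta$ with constant non-zero product, and so they are constant. Their sum is $2U$, contradicting $U\sim k\nu/4$.
\end{proof}

\end{document}
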